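\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{subclaim}{Claim}[claim]

\newcommand{\mdom}{\dot\gamma}
\newcommand{\gain}{\operatorname{gain}}

\begin{document}

\title{A Short Proof of the Dorbec--Henning $\frac13$-Bound\\ for Domination in Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The domination number $\gamma(G)$ of a graph $G$ is the least number of vertices whose closed neighborhoods cover $G$. In 2024, Dorbec and Henning proved that $\gamma(G)\le\frac13 n$ for every cubic graph $G$ of order $n$ and girth at least $6$ that has no $7$-cycle and no $8$-cycle. They derived this from a weighted inequality for subcubic graphs in which some vertices are marked and need not be dominated. Cheng, Shen and Zhang have since removed the condition on $7$- and $8$-cycles from the cubic bound. Both proofs are long. In this paper we give a short, self-contained proof of the weighted inequality of Dorbec and Henning, with its original hypotheses and constants. The main step is to show that, outside one three-vertex exception, the weight of a single marked vertex of degree at most $2$ can be lowered to its degree.
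\end{abstract}

\section{Introduction}

A set $S$ of vertices \emph{dominates} a vertex $v$ if $v$ lies in $S$ or has a neighbor in $S$. The \emph{domination number} $\gamma(G)$ is the smallest size of a set that dominates every vertex of the graph $G$.

Reed~\cite{Reed} proved that $\gamma(G)\le\frac38 n$ for cubic graphs of order $n$, and conjectured that $\lceil n/3\rceil$ is an upper bound when $G$ is connected. Kostochka and Stodolsky~\cite{KoSt05} found counterexamples. For connected cubic graphs with $n>8$, Kostochka and Stocker~\cite{KoSt09} obtained the bound $\frac{5}{14}n$. L\"owenstein and Rautenbach showed that large girth brings the ratio down to one third.

\begin{theorem}[\cite{LoRa}]
Every cubic graph $G$ of order $n$ and girth at least $83$ satisfies $\gamma(G)\le\frac13 n$.
\end{theorem}

Girth $5$ is not enough, because the generalized Petersen graph $P(7,2)$ has order $14$ and domination number $5$. The following two conjectures are due to Verstraete and, in the form of a question, to Kostochka. Their history is given in~\cite{DH}.

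\begin{conjecture}\label{c:V}
Every cubic graph $G$ of order $n$ and girth at least $6$ satisfies $\gamma(G)\le\frac13 n$.
\end{conjecture}

\begin{conjecture}\label{c:K}
Every cubic bipartite graph $G$ of order $n$ satisfies $\gamma(G)\le\frac13 n$.
\end{conjecture}

Dorbec and Henning~\cite{DH} proved Conjecture~\ref{c:V} for graphs without $7$-cycles and $8$-cycles. They introduced marked vertices and a weight function, and studied a minimum counterexample through an edge-colored cubic multigraph. Much of their proof concerns alternating paths and cycles in this multigraph, which they treat by scoring, recoloring and discharging.

Cheng, Shen and Zhang~\cite{CSZ} recently proved Conjecture~\ref{c:V} in full. They use the same weights but strengthen the induction: a component of minimum degree at least $2$ that contains a marked vertex must satisfy the inequality with two units to spare. There are correction terms for the $7$-cycle and for one marked $8$-cycle. Their proof establishes four estimates for components with leaves, classifies the paths of degree-$2$ vertices together with their possible marks, and then works in a cubic multigraph with five kinds of edges.

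\section{Main results}

Our aim is a short proof of the results of~\cite{DH}. For cubic graphs these are as follows.

\begin{theorem}[\cite{DH}]\label{t:cubic}
Let $G$ be a cubic graph of order $n$ and girth at least $6$ with no $7$-cycle and no $8$-cycle. Then $\gamma(G)\le\frac13 n$.
\end{theorem}

\begin{corollary}[\cite{DH}]
The bound $\gamma(G)\le\frac13 n$ holds for cubic bipartite graphs with no $4$-cycle and no $8$-cycle, and for cubic graphs of girth at least $9$.
\end{corollary}

We prove the full weighted inequality behind these statements, Theorem~\ref{t:main} below, and we use no earlier result in doing so. The marks, the weights, the removal of leaves and the colors red and green are taken from~\cite{DH}, as are several of the small configurations that we delete. The idea of carrying two spare units for a marked component through the induction is taken from~\cite{CSZ}.

Two changes make the proof short. First, we never create an unmarked vertex of degree less than $2$. A dominated vertex whose deletion would create one stays in the graph as a marked vertex, even if it is a leaf. Second, the number of spare units depends on the degree: a marked vertex of degree $d$ provides $4-d$ of them. Together these give one inequality (Claim~\ref{cl:one}) that disposes of each later configuration by a line of arithmetic. We need no classification of marked paths, no auxiliary multigraph and no discharging.

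\section{Notation}

Graphs are finite and simple. A graph is \emph{subcubic} if all its degrees are at most $3$. We write $\deg(v)$ for the degree of a vertex $v$, and $N(S)$ for the set of vertices that have a neighbor in the set $S$. Deleting a vertex set $R$ from $G$ gives the graph $G-R$. A path is written as the sequence of its vertices, and its \emph{length} is its number of edges.

\section{Statement of the main theorem}

A \emph{marked graph} is a graph with a distinguished, possibly empty, set of vertices, which we call \emph{marks}. An \emph{MD-set} is a set of vertices that dominates every unmarked vertex; it may contain marks. The least size of an MD-set of $G$ is denoted by $\mdom(G)$. A vertex $v$ of a marked subcubic graph has \emph{weight}
\[
w(v)=\begin{cases}
4 & \text{if $v$ is a mark or $\deg(v)=3$,}\\
5 & \text{if $v$ is unmarked and $\deg(v)=2$,}\\
8 & \text{if $v$ is unmarked and $\deg(v)=1$,}\\
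12 & \text{if $v$ is unmarked and $\deg(v)=0$.}
\end{cases}
\]
The weight of a vertex set or of a graph is the sum of the weights of its vertices.

\begin{theorem}[\cite{DH}]\label{t:main}
Let $G$ be a marked subcubic graph of girth at least $6$ with no $7$-cycle and no $8$-cycle. Then $12\mdom(G)\le w(G)$.
\end{theorem}

A cubic graph without marks has $\mdom(G)=\gamma(G)$ and $w(G)=4n$, so Theorem~\ref{t:cubic} is a special case. We define the \emph{surplus} of $G$ by
\[
\sigma(G)=w(G)-12\mdom(G).
\]
It is an integer, and it is additive over components.

Call a marked subcubic graph \emph{admissible} if
\begin{itemize}
\item it has no cycle of length $3$, $4$, $5$, $7$ or $8$,
\item every unmarked vertex has degree $2$ or $3$, and
\item every mark has degree at most $2$, and no two marks are adjacent.
\end{itemize}
An \emph{unmarked} vertex of degree $i$ is called an \emph{$i$-vertex}. So an admissible graph consists of marks and $3$-vertices, of weight $4$, and $2$-vertices, of weight $5$. Let $P^*$ be the path on three vertices whose two ends are marked and whose middle vertex is not. Then $\sigma(P^*)=13-12=1$. The statement that we prove by induction is the following.

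\begin{theorem}\label{t:strong}
Every connected admissible graph $G$ satisfies $\sigma(G)\ge0$. If $G\ne P^*$ and $G$ has a mark of degree $d$, then $\sigma(G)\ge4-d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} from Theorem~\ref{t:strong}]
We use induction on the order. If there is an unmarked isolated vertex, delete it. If there is an unmarked vertex $u$ of degree $1$, with neighbor $v$, delete $u$ and $v$ and mark the other neighbors of $v$. In both cases the weight drops by at least $12$ and $\mdom$ drops by at most $1$, so the induction hypothesis applies.

Otherwise, unmark all marks of degree $3$, and then delete all edges between marks. This leaves the weight unchanged and does not decrease $\mdom$. The resulting graph is admissible, and we apply Theorem~\ref{t:strong} to its components.
\end{proof}

\section{Proof of the main theorem}

It remains to prove Theorem~\ref{t:strong}. Let $G$ be a counterexample of minimum order. Then $G$ is connected and $G\ne P^*$. In an admissible graph of smaller order, every component has nonnegative surplus, and a component that contains a mark has surplus at least $2$ unless it is $P^*$.

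All our deletions have the same form. Let $F$ be admissible, and let $S\subseteq R\subseteq V(F)$ with $R\ne\emptyset$. A vertex outside $R$ is \emph{exposed} if it has a neighbor in $R$ but none in $S$. The pair $(R,S)$ is a \emph{reduction} if
\begin{itemize}
\item $S$ dominates every unmarked vertex of $R$, and
\item every exposed vertex is a $3$-vertex with exactly one neighbor in $R$.
\end{itemize}
If there are $c$ exposed vertices, we put
\[
\gain(R,S)=w(R)-12|S|-c .
\]
The \emph{remainder} of the reduction is obtained from $F-R$ by marking the vertices of $N(S)\setminus R$ and then deleting all edges between marks.

\begin{fact}\label{f:red}
Let $H$ be the remainder of a reduction $(R,S)$ of $F$, and let $t$ be the number of $2$-vertices of $F$ in $N(S)\setminus R$. Then $H$ is admissible and
\[
\sigma(F)\ge\gain(R,S)+t+\sigma(H).
\]
\end{fact}

\begin{proof}
An unmarked vertex of $H$ either keeps all its edges or is exposed, in which case its degree falls from $3$ to $2$. Every new mark has lost an edge. Hence $H$ is admissible and $w(H)=w(F)-w(R)+c-t$. The union of $S$ and an MD-set of $H$ is an MD-set of $F$, so $\mdom(F)\le\mdom(H)+|S|$.
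\end{proof}

In particular, $\sigma(G)\ge\gain(R,S)$ for every reduction of $G$.

\subsection{The neighbors of a mark}

\begin{claim}\label{cl:nbrs}
Every mark of $G$ has two neighbors, and both are $2$-vertices.
\end{claim}

\begin{proof}
Among the marks for which this fails, let $m$ have the smallest degree $d$. The claim fails for every mark of degree at most $1$, so no mark has degree less than $d$. Since $G$ is a counterexample, $\sigma(G)<4-d$.

If all neighbors of $m$ are $3$-vertices, then $(\{m\},\emptyset)$ is a reduction of gain $4-d$, which is impossible. So exactly one neighbor $p$ of $m$ is a $2$-vertex. Let $u$ be the other neighbor of $p$. If $u$ had degree $1$, it would be a mark, and we would have $d=1$ and $G=P^*$. Thus $u$ has a neighbor other than $p$.

By the girth condition, $(\{m,p,u\},\{u\})$ is a reduction with $d-1$ exposed vertices. Its gain is $w(u)-2-d$. With $H$ and $t$ as in Fact~\ref{f:red}, the inequality $\sigma(G)<4-d$ gives
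\[
(w(u)-4)+t+\sigma(H)\le1 .
\]
The graph $H$ contains a mark, so $\sigma(H)\ge1$. It follows that $w(u)=4$, that $t=0$, and that the only marks of $H$ are the two ends of a component $P^*$.

If $u$ is a $3$-vertex, then it is adjacent to both of these ends, and $G$ has a $4$-cycle. So $u$ is a mark. As $t=0$, its neighbor $r\ne p$ is a $3$-vertex. Now $r$ has degree $2$ in $G-\{m,p,u\}$ and degree $1$ in $H$, so it is adjacent in $G$ to another mark of $H$. That mark is the other end of $P^*$, and $G$ has a triangle, a contradiction.
\end{proof}

\subsection{The value of a dominated vertex}

In this subsection, $F$ is either $G$ or an admissible graph of smaller order without marks. In both cases the conclusion of Claim~\ref{cl:nbrs} holds in $F$. Define the \emph{value} of a vertex $x$ of $F$ by
\[
\pi(x)=w(x)-(\deg(x)-1)=\begin{cases}
2 & \text{if $x$ is a $3$-vertex,}\\
3 & \text{if $x$ is a mark,}\\
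4 & \text{if $x$ is a $2$-vertex.}
\end{cases}
\]
This is what we would gain by deleting a dominated vertex $x$ at a cost of one unit for each of its remaining edges. The next claim lets us collect this amount from one vertex without deleting it, whatever its neighbors are.

\begin{claim}\label{cl:one}
Let $(R,S)$ be a reduction of $F$. Suppose that either only one vertex of $S$ has neighbors outside $R$, or only two do and these two are joined by a path of length $3$ or $4$ inside $R$. Then, for every $r\in N(S)\setminus R$,
\[
\sigma(F)\ge\gain(R,S)+\pi(r).
\]
\end{claim}

\begin{proof}
By Fact~\ref{f:red} it suffices to show that $t+\sigma(H)\ge\pi(r)$. In $H$, the vertex $r$ is a mark of degree at most $\deg_F(r)-1$. If its component is not $P^*$, then $\sigma(H)\ge5-\deg_F(r)$ by minimality. Since $t\ge w(r)-4$, we are done in this case.

Suppose then that the component of $r$ is a copy $rxz$ of $P^*$. If $z$ had a neighbor in $S$, then $F$ would contain a cycle of length $4$, $7$ or $8$. So $z$ is already a mark in $F$. A mark cannot be exposed, so $z$ has no neighbor in $R$. Its second neighbor $z'$ is a $2$-vertex of $F$. The edge $zz'$ is absent from $H$, so $z'$ is a new mark. Thus $z'$ has lost both its edge to $z$ and an edge to $S$, and is an isolated mark of $H$. Hence $\sigma(H)\ge4\ge\pi(r)$.
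\end{proof}

A neighbor $x$ of a vertex $u$ is \emph{free} if every neighbor of $x$ other than $u$ is a $3$-vertex.

\begin{claim}\label{cl:star}
Suppose that $F$ has no marks. If $A$ is a nonempty set of neighbors of a vertex $u$, and at most one member of $A$ is not free, then
\[
\sigma(F)\ge w(u)-12+\sum_{x\in A}\pi(x).
\]
\end{claim}

\begin{proof}
Choose $r\in A$ so that all members of $A'=A\setminus\{r\}$ are free. Since $F$ has no triangle and no $4$-cycle, $(A'\cup\{u\},\{u\})$ is a reduction in which each $x\in A'$ accounts for $\deg(x)-1$ exposed vertices. Its gain is $w(u)-12+\sum_{x\in A'}\pi(x)$. Now apply Claim~\ref{cl:one} to $r$.
\end{proof}

In a graph without marks, call a $2$-vertex \emph{green} if both its neighbors are $3$-vertices, and \emph{red} otherwise. Call a $3$-vertex \emph{black} if all its neighbors are $3$-vertices. The free neighbors of a $3$-vertex are exactly its green and its black neighbors.

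\begin{claim}\label{cl:two}
Suppose that $F$ has no marks.
\begin{enumerate}
\item[\rm(a)] If $F$ contains a path of three $2$-vertices, then $\sigma(F)\ge1$.
\item[\rm(b)] If a $3$-vertex of $F$ has two green neighbors, then $\sigma(F)\ge2$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose first that the component containing the path is a cycle, of length $k$ say. Then $k=6$ or $k\ge9$, and its surplus is $5k-12\lceil k/3\rceil\ge1$. Any other component has nonnegative surplus by minimality. If the component is not a cycle, we can choose the path $a_1a_2a_3$ so that $a_1$ is adjacent to a $3$-vertex. Claim~\ref{cl:star} with $u=a_2$ and $A=\{a_1,a_3\}$ gives $\sigma(F)\ge5-12+4+4=1$.

(b) Claim~\ref{cl:star}, applied to this vertex and all three of its neighbors, gives $\sigma(F)\ge4-12+4+4+2=2$.
\end{proof}

\subsection{There are no marks}

\begin{claim}\label{cl:nomark}
The graph $G$ has no marks.
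\end{claim}

\begin{proof}
Let $m$ be a mark. All marks have degree $2$ by Claim~\ref{cl:nbrs}, so $\sigma(G)\le1$. By the same claim and the girth condition, there is an induced path $P\colon upmqv$ in which $p$ and $q$ are $2$-vertices. Let $X$ be the set of vertices outside $P$ that are adjacent to $u$ or $v$. Each of $u$ and $v$ has a neighbor in $X$.

The reduction $(V(P),\{u,v\})$ exposes no vertex and has gain $w(u)+w(v)-10$. By Claim~\ref{cl:one},
\begin{equation}\label{e:X}
w(u)+w(v)+\pi(x)\le11\qquad\text{for all }x\in X.
\end{equation}
Hence $X$ contains no $2$-vertex, and so neither $u$ nor $v$ is a mark, by Claim~\ref{cl:nbrs}. A mark in $X$ would force $u$ or $v$ to be a $2$-vertex, and the left side of~\eqref{e:X} would be at least $5+4+3$. Therefore $X$ consists of $3$-vertices. Also by~\eqref{e:X}, the vertices $u$ and $v$ are not both $2$-vertices, and we may assume that $v$ is a $3$-vertex. Fix a neighbor $x\in X$ of $u$.

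\begin{subclaim}\label{sc:r}
The vertex $x$ is adjacent to a $2$-vertex $r$ outside $P$.
\end{subclaim}

Otherwise, by Claim~\ref{cl:nbrs}, all neighbors of $x$ outside $P$ are $3$-vertices. Then $(V(P)\cup\{x\},\{u,v\})$ is a reduction of gain at least $26-24-2=0$. The vertex $v$ has a neighbor in $X\setminus\{x\}$, so Claim~\ref{cl:one} gives $\sigma(G)\ge2$, a contradiction.

\begin{subclaim}\label{sc:only}
The vertex $u$ is a $3$-vertex, and $m$ is the only mark of $G$.
\end{subclaim}

If $u$ is a $2$-vertex, then $(\{x,u,p,m,q\},\{x,m\})$ is a reduction in which only $v$ can be exposed. Its gain is at least $23-24-1=-2$, and Claim~\ref{cl:one} applied to $r$ gives $\sigma(G)\ge2$. So $u$ is a $3$-vertex. Now $(\{p,m,q\},\{m\})$ is a reduction of gain $14-12-2=0$. Its remainder $H=G-\{p,m,q\}$ therefore satisfies $\sigma(H)\le1$. Any mark other than $m$ would have degree $2$ in $H$ and give $\sigma(H)\ge2$. This proves Claim~\ref{sc:only}.

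\medskip
We keep this graph $H$. It has no marks, and $u$ and $v$ are the only vertices of $H$ whose degrees have changed. Let $y$ be the neighbor of $u$ in $X\setminus\{x\}$. As $x$ and $y$ are $3$-vertices, $u$ is green in $H$.

Let $r'$ be the neighbor of $r$ other than $x$. Since $r\notin X$, the vertex $r'$ lies outside $P$. By Claim~\ref{cl:two}(b), $r$ is not green in $H$, so $r'$ is a $2$-vertex. Then $r'\notin X$, so the other neighbor $s$ of $r'$ also lies outside $P$. Thus $Q\colon xrr's$ is a path disjoint from $P$, of weight at least $18$. By the girth condition, $y$ is not on $Q$, and $x$ and $s$ have no common neighbor.

Suppose that $x$ or $s$ is adjacent to a $2$-vertex $z$ of $G$ outside $Q$. Then $z$ is not on $P$. In $H$, the pair $(V(Q)\cup\{u\},\{x,s\})$ is a reduction in which only $y$ can be exposed, so its gain is at least $23-24-1=-2$. Claim~\ref{cl:one} applied to $z$ gives $\sigma(H)\ge2$, a contradiction.

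Hence all neighbors of $x$ and $s$ outside $Q$ are $3$-vertices of $G$. In $G$, the pair $(V(P)\cup V(Q),\{u,v,r'\})$ is then a reduction. It exposes at most one neighbor of $x$ and at most two neighbors of $s$, so its gain is at least $22+18-36-3=1$. Claim~\ref{cl:one} applied to $y$ gives $\sigma(G)\ge3$. This contradiction proves Claim~\ref{cl:nomark}.
\end{proof}

\subsection{Red vertices}

Since $G$ has no marks, we now know that $\sigma(G)<0$.

\begin{claim}\label{cl:local}
Let $u$ be a $3$-vertex of $G$.
\begin{enumerate}
\item[\rm(a)] If $u$ has a green neighbor, then its other two neighbors are $3$-vertices and neither is black.
\item[\rm(b)] If $u$ has a red neighbor, then it has at most one black neighbor.
\end{enumerate}
\end{claim}

\begin{proof}
If either statement fails, then $u$ has a set $A$ of neighbors, at most one of them not free, with values $4,4$ or $4,2,2$. Claim~\ref{cl:star} gives $\sigma(G)\ge4-12+8=0$.
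\end{proof}

\begin{claim}\label{cl:nored}
The graph $G$ has no red vertex.
\end{claim}

\begin{proof}
Suppose that the set $Z$ of red vertices is not empty, and let $Y$ be the set of $3$-vertices that have a red neighbor. By Claim~\ref{cl:two}(a), each red vertex has one neighbor in $Z$ and one in $Y$. If every vertex of $Y$ has at least two red neighbors, then $|Z|\ge2|Y|$, and $(Y\cup Z,Y)$ is a reduction of gain $5|Z|-8|Y|>0$. So there is a path $uabv$ with $a,b\in Z$ and $u,v\in Y$ such that $b$ is the only red neighbor of $v$. By Claim~\ref{cl:local}(a), the other two neighbors of $v$ are $3$-vertices.

The reduction $(\{a,b,v\},\{b\})$ has gain $14-12-3=-1$, so its remainder $H_v=G-\{a,b,v\}$ satisfies $\sigma(H_v)\le0$. The vertex $u$ is a $2$-vertex of $H_v$. If $u$ had a second red neighbor in $G$, then $H_v$ would contain a path of three $2$-vertices, contrary to Claim~\ref{cl:two}(a). So the roles of $u$ and $v$ are symmetric: the neighbors $x$ and $y$ of $u$ other than $a$ are $3$-vertices, and $H_u=G-\{u,a,b\}$ satisfies $\sigma(H_u)\le0$.

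By Claim~\ref{cl:local}(b), we may assume that $x$ is not black. Let $r$ be a $2$-vertex adjacent to $x$, and let $r'$ be its other neighbor. If $r$ is red, then $xrr'$ is a path of three $2$-vertices in $H_u$, contrary to Claim~\ref{cl:two}(a). So $r$ is green, and in particular $r'\ne v$. By the girth condition, neither $x$ nor $y$ is equal or adjacent to $v$. Since there is no $7$-cycle, $r'$ is not adjacent to $v$. Thus $x$, $y$ and $r'$ are still $3$-vertices in $H_v$, where $x$ has the two green neighbors $u$ and $r$. This contradicts Claim~\ref{cl:two}(b).
\end{proof}

\subsection{Green vertices}

\begin{claim}\label{cl:nogreen}
The graph $G$ has no green vertex.
\end{claim}

\begin{proof}
Suppose that there are $k\ge1$ green vertices, and let $W$ consist of these vertices and their neighbors. By Claim~\ref{cl:local}(a), each $3$-vertex in $W$ has exactly one green neighbor, and its other neighbors are $3$-vertices that are not black. There are no red vertices, so these neighbors also lie in $W$. As $G$ is connected, $W=V(G)$. Hence $G$ has exactly $2k$ vertices of degree $3$, and the green vertices dominate $G$. This gives $\sigma(G)\ge5k+8k-12k>0$, a contradiction.
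\end{proof}

\subsection{The cubic graph $G$}

By Claims~\ref{cl:nomark}, \ref{cl:nored} and~\ref{cl:nogreen}, the graph $G$ is cubic and has no marks. Claim~\ref{cl:star}, applied to any vertex and its three neighbors, gives $\sigma(G)\ge4-12+6=-2$. But $\sigma(G)=4|V(G)|-12\gamma(G)$ is a multiple of $4$, so $\sigma(G)\ge0$. This final contradiction proves Theorem~\ref{t:strong}, and with it Theorems~\ref{t:main} and~\ref{t:cubic}.\qed

\section{Concluding remarks}

The reduction in Claim~\ref{cl:nbrs} corresponds to one step along an alternating path of~\cite{DH}. It uses up one mark and leaves another, and the induction hypothesis takes all the remaining steps. This is why the places where such a path comes back near itself never have to be examined.

The absence of $7$- and $8$-cycles is used only in Claims~\ref{cl:one}, \ref{cl:two}(a) and~\ref{cl:nored}. Neither condition can be dropped from Theorem~\ref{t:strong}, as the two exceptional graphs of~\cite{CSZ} show. The unmarked $7$-cycle has surplus $-1$, and the $8$-cycle with marks in positions $0$, $2$ and $5$ has surplus $1$. Our argument therefore does not recover the theorem of Cheng, Shen and Zhang for all cubic graphs of girth at least $6$. It would be interesting to know whether Claim~\ref{cl:one} can be adapted to these exceptions at small cost. To our knowledge, Conjecture~\ref{c:K} remains open for graphs that contain $4$-cycles.

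\begin{thebibliography}{9}

\bibitem{CSZ} K. Cheng, C. Shen and L. Zhang, A one-third bound for domination in cubic graphs of girth at least six, arXiv:2611.30512 (2026).

\bibitem{DH} P. Dorbec and M. A. Henning, The $\frac13$-conjectures for domination in cubic graphs, arXiv:2401.17820 (2024).

\bibitem{KoSt09} A. V. Kostochka and C. Stocker, A new bound on the domination number of connected cubic graphs, \emph{Sib. \`Elektron. Mat. Izv.} 6 (2009), 465--504.

\bibitem{KoSt05} A. V. Kostochka and B. Y. Stodolsky, On domination in connected cubic graphs, \emph{Discrete Math.} 304 (2005), 45--50.

\bibitem{LoRa} C. L\"owenstein and D. Rautenbach, Domination in graphs of minimum degree at least two and large girth, \emph{Graphs Combin.} 24 (2008), 37--46.

\bibitem{Reed} B. Reed, Paths, stars and the number three, \emph{Combin. Probab. Comput.} 5 (1996), 277--295.

\end{thebibliography}

\end{document}
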